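# A short proof of the Blickle–Stäbler theorem on Bernstein–Sato polynomials and test modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blickle and Stäbler proved that, for large $e$, the roots of the $e$-th Bernstein–Sato polynomial of an $F$-regular Cartier module are the base-$p$ truncations of its $F$-jumping numbers. We give a short proof from the definitions. Its only external inputs are Lucas's congruence and Kunz's theorem. It works for every $e\ge1$ and over every regular $F$-finite ring.

## 1. Introduction

### 1.1 Definitions

Let $R$ be a regular $F$-finite Noetherian ring of characteristic $p>0$, and let $f\in R$. We use the definitions of [BS1].

A *Cartier module* is a finitely generated $R$-module $M$ with an additive map $\kappa\colon M\to M$ such that $\kappa(r^pm)=r\kappa(m)$. For each submodule $L$, the image $\kappa^n(L)$ is then a submodule, and
$$r\,\kappa^n(L)=\kappa^n(r^{p^n}L).$$
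The module $M$ is *$F$-regular* if $\kappa(M)=M$ and no proper $\kappa$-stable submodule agrees with $M$ at all generic points of $\operatorname{Supp}M$.

**Test modules.** For a real number $\lambda\ge0$ and a submodule $L\subseteq M$, put
$$\mathcal C_\lambda(L)=\sum_{n\ge1}\kappa^n\big(f^{\lceil\lambda p^n\rceil}L\big).$$
This is the module $\mathcal C_+L$ of [BS1], where $\mathcal C$ is the algebra generated by the maps $\kappa^nf^{\lceil\lambda p^n\rceil}$. Indeed, a composite of such maps has the form $\kappa^nf^j$ with $j\ge\lambda p^n$.

Let $M$ be $F$-regular and let $f$ be a non-zero-divisor on $M$. The *test module* is
$$\tau(\lambda)=\tau(M,f^\lambda)=\mathcal C_\lambda(f\underline M),\qquad\text{where }\underline M=\mathcal C_\lambda^{\,h}(M)\text{ for }h\gg0 .$$
We shall see directly that $h=1$ suffices. A number $\lambda>0$ is an *$F$-jumping number* if $\tau(\mu)\ne\tau(\lambda)$ for all $0\le\mu<\lambda$.

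**Bernstein–Sato polynomials.** Fix $e\ge1$ and put $q=p^e$. Let $D=\operatorname{End}_{R^q}(R)$ act on $R[t]$ coefficientwise. The Euler operator $\theta_j$ is the $R$-linear map $t^n\mapsto\binom nj t^n$. Put
$$A=D[\theta_1,\theta_p,\dots,\theta_{p^{e-1}}]\subseteq\operatorname{End}_{R[t]^q}(R[t]).$$

Let $\gamma$ be the graph embedding, given by $t\mapsto f$. As in [BS1, §5] and [St], the level-$e$ pushforward along $\gamma$ is
$$B=\operatorname{Hom}_{R[t]}(F^e_*R[t],\gamma_*M).$$
Its elements are the additive maps $\varphi\colon R[t]\to M$ with $\varphi(g^qh)=g(f)\varphi(h)$. The ring $A$ and the operator $t$ act on $B$ from the right, by precomposition. An element $m\in M$ has image $\delta_m\in B$, where
$$\delta_m(g)=\kappa^e\big(g(f)\,m\big).$$
For a submodule $L\subseteq M$, put $V(L)=\sum_{m\in L}\delta_mA$. Let
$$N=V(M)/V(M)t .$$

For an integer $0\le a<q$, write $a=\sum_{l<e}a_lp^l$ in base $p$. Let $N_a\subseteq N$ be the joint eigenspace on which each $\theta_{p^l}$ acts by $a_l$. The *$e$-th Bernstein–Sato polynomial* is
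$$b^e_{M,f}(s)=\prod_{N_a\ne0}\Big(s-\frac aq\Big)\in\mathbb Q[s].$$

### 1.2 The theorem

> **Theorem.** Let $R$ be a regular $F$-finite ring, $M$ an $F$-regular Cartier module, and $f\in R$ a non-zero-divisor on $M$. For every $e\ge1$, the set of roots of $b^e_{M,f}(s)$ is
> $$\left\{\frac{\lceil\lambda p^e\rceil-1}{p^e}\ :\ \lambda\in(0,1]\text{ is an $F$-jumping number}\right\}.$$

### 1.3 Previous results

Mustață [Mu, Theorem 6.7] proved the corresponding statement for the structure sheaf and test ideals, for every $e\ge1$.

Blickle and Stäbler [BS1, Theorem 5.4] proved the theorem for $e\gg0$ and $R$ essentially of finite type over an $F$-finite field. Their proof uses Blickle's stabilization and test element theorems [Bl, Proposition 2.13, Theorem 3.11], three further lemmas on test modules, and Morita equivalence.

The simplest previous proof I know is Stäbler's [St, Corollary 3.9]. It is stated under the same restrictions on $e$ and $R$. It allows the weaker notion of $F$-regularity of [BS2], and it repairs an inaccuracy in the original argument. Stäbler computes $\kappa^e(f^aM)$ from Skoda's theorem and the identity $\kappa(\tau(\lambda))=\tau(\lambda/p)$. He derives that identity from the existence of test elements and the resulting presentation of test modules [BS2, Theorems 3.4 and 3.6]. Right-continuity is also quoted from the general theory.

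Recently Takeuchi [Ta] studied a different invariant, the $p$-adic Bernstein–Sato roots of unit $F$-modules. He also considers test modules defined so as to agree with $M$ where $f\neq0$. He characterizes them intrinsically and shows that they agree with Blickle's in the present setting. That part of his work overlaps with §2 and §5.2 below.

### 1.4 What is new

The contribution is a proof of the theorem that needs none of the general theory of test modules. One inclusion, formula (1) below, shows that $\mathcal C_\lambda$ takes the same value on all submodules containing some $f^jM$. Everything needed about $\tau$ follows in a few lines.

The proof uses no test elements, no stabilization theorem, no Skoda theorem, no discreteness or rationality of jumping numbers, and no Morita equivalence. As a by-product, it removes both the finite type hypothesis and the restriction $e\gg0$. In the finite type case, the latter restriction could also be removed using Stäbler's identities.

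The plan of comparing both sides with the modules $\kappa^e(f^aM)$ is due to Mustață and to Blickle–Stäbler. The statements of Corollary 2 and Lemma 3 are known in the earlier settings. Lemma 3 condenses the computations in [BS1, Lemma 4.6 and 5.1–5.3]. We prove both in full.

The complete proof occupies §§2–4. Section 5 only reconciles the conventions in the literature.

## 2. Test modules

Call a submodule $L\subseteq M$ *large* if it contains $f^jM$ for some $j\ge0$. Since $f$ is a non-zero-divisor on $M$, it is a unit at each generic point of $\operatorname{Supp}M$. So $F$-regularity gives:

$$\kappa(M)=M,\text{ and the only large $\kappa$-stable submodule is }M.\tag{$\star$}$$

This is the only consequence of the hypotheses on $M$ and $f$ that the proof uses.

**Lemma 1.** *If $L$ is large, then $\mathcal C_\lambda(L)=\mathcal C_\lambda(M)$.*

*Proof.* Since $\mathcal C_\lambda$ preserves inclusions, we may assume $L=f^jM$. Then $L=\kappa(f^{pj}M)\subseteq\kappa(L)$, so the submodules $\kappa^c(L)$ increase with $c$. Their stable value is large and $\kappa$-stable. Hence $\kappa^c(L)=M$ for some $c$. For every $n\ge1$ it follows that
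$$\kappa^n\big(f^{\lceil\lambda p^n\rceil}M\big)=\kappa^{n+c}\big(f^{p^c\lceil\lambda p^n\rceil}L\big)\subseteq\kappa^{n+c}\big(f^{\lceil\lambda p^{n+c}\rceil}L\big).\tag{1}$$
Summing over $n$ gives $\mathcal C_\lambda(M)\subseteq\mathcal C_\lambda(L)$. ∎

**Corollary 2.**

(a) *$\tau(\lambda)=\underline M=\mathcal C_\lambda(M)$. In particular, $\tau$ is non-increasing.*

(b) *$\tau(a/p^e)=\kappa^e(f^aM)$ for all integers $a\ge0$ and $e\ge1$.*

(c) *For each $\lambda\ge0$ there is an $\varepsilon>0$ such that $\tau$ is constant on $[\lambda,\lambda+\varepsilon]$.*

*Proof.* (a) The module $\mathcal C_\lambda(M)$ contains $\kappa(f^{p\lceil\lambda\rceil}M)=f^{\lceil\lambda\rceil}M$, so it is large. By Lemma 1 it is fixed by $\mathcal C_\lambda$, and therefore equals $\underline M$. Now apply Lemma 1 to the large submodule $f\underline M$.

(b) Take $L=M$ and $c=1$ in (1). This shows that the summands of $\mathcal C_\lambda(M)$ increase with $n$, and that they are constant as soon as $\lambda p^n$ is an integer.

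(c) By Lemma 1, and because $M$ is Noetherian, there is an $h$ with
$$\tau(\lambda)=\mathcal C_\lambda(fM)=\sum_{n=1}^h\kappa^n\big(f^{\lceil\lambda p^n\rceil+1}M\big).$$
Put $\varepsilon=p^{-h}$. For $n\le h$ we have $\lceil(\lambda+\varepsilon)p^n\rceil\le\lceil\lambda p^n\rceil+1$. Hence $\tau(\lambda)\subseteq\tau(\lambda+\varepsilon)$, and (a) gives the claim. ∎

## 3. Eigenspaces

**Lemma 3.** *For $0\le a<q$, we have $N_a\ne0$ if and only if $\kappa^e(f^aM)\ne\kappa^e(f^{a+1}M)$.*

*Proof.* By Lucas's congruence, $\binom n{p^l}$ is congruent modulo $p$ to the $l$-th base-$p$ digit of $n$. Therefore
$$\pi_a=\prod_{l<e}\big(1-(\theta_{p^l}-a_l)^{p-1}\big)\in A$$
is the projection of $R[t]$ onto $\bigoplus_{n\equiv a\bmod q}Rt^n$, and $\theta_{p^l}=\sum_aa_l\pi_a$. The $\pi_a$ commute with $D$, so $A=\bigoplus_aD\pi_a$.

With indices taken modulo $q$, we have $\pi_at=t\pi_{a-1}$, so $At=tA$. Since $\delta_mt=\delta_{fm}$, this gives $V(M)t=V(fM)$. Thus
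$$N_a=N\pi_a=V(M)\pi_a\big/V(fM)\pi_a.\tag{2}$$

An element of $B$ is determined by its restrictions to $R,Rt,\dots,Rt^{q-1}$. An element of $B\pi_a$ vanishes on all of these except possibly $Rt^a$. So we have an injection
$$\rho\colon B\pi_a\to\operatorname{Hom}_R(F^e_*R,M),\qquad\rho(\varphi)(r)=\varphi(rt^a).$$
We claim that, for every submodule $L\subseteq M$,
$$\rho\big(V(L)\pi_a\big)=\operatorname{Hom}_R\big(F^e_*R,\ \kappa^e(f^aL)\big).\tag{3}$$

The left side is additively generated by the maps
$$\rho(\delta_mP\pi_a)\colon\ r\longmapsto\kappa^e\big(f^aP(r)m\big)\qquad(m\in L,\ P\in D).\tag{4}$$
This proves the inclusion $\subseteq$.

For the converse we use Kunz's theorem [Ku] that Frobenius is flat on a regular ring. It shows that $R$ is finite projective over $R^q$. So there are finitely many $x_i\in R$ and $R^q$-linear maps $P_i\colon R\to R^q$ with $r=\sum_iP_i(r)x_i$ for all $r$. Note that $P_i\in D$. Given $\psi$ in the right side of (3), write $\psi(x_i)=\kappa^e(f^am_i)$ with $m_i\in L$. Then
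$$\psi(r)=\sum_iP_i(r)^{1/q}\,\psi(x_i)=\sum_i\kappa^e\big(f^aP_i(r)m_i\big).$$
So $\psi$ is a sum of maps of the form (4), which proves (3).

By (3), the module $\kappa^e(f^aL)$ determines $V(L)\pi_a$. Conversely, (4) shows that $\kappa^e(f^aL)$ is the set of values at $t^a$ of the elements of $V(L)\pi_a$. Taking $L=M$ and $L=fM$ and using (2) proves the lemma. ∎

## 4. Proof of the theorem

Let $0\le a<q$, and put $\alpha=a/q$ and $\beta=(a+1)/q$. By Lemma 3 and Corollary 2(b),
$$\alpha\text{ is a root of }b^e_{M,f}\iff\tau(\alpha)\ne\tau(\beta).$$

If $(\alpha,\beta]$ contains an $F$-jumping number, then $\tau(\alpha)\ne\tau(\beta)$, because $\tau$ is non-increasing.

Conversely, suppose $\tau(\alpha)\ne\tau(\beta)$, and let
$$\lambda=\inf\{\mu\ge\alpha:\tau(\mu)\ne\tau(\alpha)\}.$$
By Corollary 2(c), the infimum is attained. So $\lambda\in(\alpha,\beta]$, and $\lambda$ is an $F$-jumping number.

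Hence $a/q$ is a root exactly when some $F$-jumping number $\lambda$ satisfies $a<\lambda q\le a+1$, that is, $a=\lceil\lambda q\rceil-1$. As $a$ varies, the intervals $(\alpha,\beta]$ partition $(0,1]$. This proves the theorem. ∎

## 5. Other conventions

Nothing in this section was used above. It shows that the theorem also holds under the variant definitions in the literature.

### 5.1 The pushforward as a tensor product

Put $S=R[t]$ and $E=\operatorname{Hom}_R(F^e_*R,M)$. The level-$e$ pushforward of the right $D$-module $E$ can also be defined as $E\otimes_DT$, with transfer bimodule
$$T=R\otimes_S\operatorname{End}_{S^q}(S)=\operatorname{Hom}_{S^q}(S,R).$$
The second equality holds because $S$ is finite projective over $S^q$.

Restriction to $R,Rt,\dots,Rt^{q-1}$ identifies $T$ with $D^{\oplus q}$ and $B$ with $E^{\oplus q}$. Hence composition of maps is an isomorphism $E\otimes_DT\to B$, compatible with the right actions. It sends the canonical image $\big(r\mapsto\kappa^e(rm)\big)\otimes1$ of $m$ to $\delta_m$.

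### 5.2 Test modules defined by minimality

In [Bl] and [BS2], the test module is the smallest $\mathcal C_\lambda$-stable submodule $L$ satisfying a local condition.

- In [Bl], $L$ must agree with $\underline M$ at the generic points of $\operatorname{Supp}\underline M$.
- In [BS2] and [St], a power of $\mathcal C_\lambda$ must kill $H^0_\eta(M_\eta)/H^0_\eta(L_\eta)$ for each associated prime $\eta$ of $M$.

In each case, $F$-regularity means that the test module for $\lambda=0$ is $M$. This includes $\kappa(M)=M$.

Fix either convention. Assume that $M$ is $F$-regular in that sense and that $f$ is a non-zero-divisor on $M$. We show that the smallest such $L$ exists and equals $\mathcal C_\lambda(M)$.

The element $f$ is a unit at every associated prime of $M$, so large submodules agree with $M$ there. This gives $(\star)$, and §2 applies. In particular, $\underline M=\mathcal C_\lambda(M)$ is $\mathcal C_\lambda$-stable and large. It therefore satisfies the local condition. It also has the same support as $M$, since it contains some $f^jM\cong M$.

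Now let $L$ be any $\mathcal C_\lambda$-stable submodule satisfying the local condition. Put
$$L'=\{m\in M:f^jm\in L\text{ for some }j\}.$$
This submodule is $\kappa$-stable: if $f^jm\in L$, then
$$f^{j+\lceil\lambda\rceil}\kappa(m)=\kappa\big(f^{p\lceil\lambda\rceil+pj}m\big)\in\mathcal C_\lambda(L)\subseteq L.$$
At each associated prime of $M$, the module $L'$ agrees with $L$, and $\mathcal C_\lambda$ agrees with $\mathcal C_0$. So $F$-regularity gives $L'=M$, which means that $L$ is large. By Lemma 1,
$$L\supseteq\mathcal C_\lambda(L)=\mathcal C_\lambda(M).$$

Thus the theorem holds under both conventions. In particular, it contains [St, Corollary 3.9].

### 5.3 Real and rational jumping numbers

We allowed real jumping numbers. In [BS1] they are taken to be rational, their finiteness and rationality being recalled as background in the finite type case. The two conventions agree in our generality too.

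For this we use one further published result [BB, Proposition 2.14]. If $\phi$ is an additive endomorphism of a finitely generated $R$-module $M$ with $\phi(r^{p^d}m)=r\phi(m)$ for some $d\ge1$, then the chain $\phi^n(M)$ stabilizes. The idea of reducing to accumulation points of the form $a/(p^d-1)$ comes from [BMS] and [KLZ].

**Proposition 4.** *The set $J$ of $F$-jumping numbers in $(0,1]$ is finite and consists of rational numbers.*

*Proof.* By Corollary 2(c), $J$ is the set of points of $[0,1]$ at which $\tau$ is not locally constant. So $J$ is compact. Also by Corollary 2(c), no point is a limit from the right of points of $J$.

For $\lambda\in(0,1]$, put $i=\lceil p\lambda\rceil-1$ and $\sigma(\lambda)=p\lambda-i\in(0,1]$. The proof of Corollary 2(b) shows that $\tau(\mu)=\kappa^n(f^{\lceil\mu p^n\rceil}M)$ for $n\gg0$. Hence
$$\tau(\mu)=\kappa\big(f^i\,\tau(p\mu-i)\big)\qquad\text{for }\mu\ge i/p.$$
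So if $\tau$ is constant near $\sigma(\lambda)$, it is constant near $\lambda$. This shows $\sigma(J)\subseteq J$.

At $\lambda$ and just to its left, $\sigma$ is the map $\mu\mapsto p\mu-i$. So $\sigma|_J$ is continuous and locally injective. It therefore preserves the compact set $J'$ of accumulation points of $J$.

Suppose $J'\neq\emptyset$. By Zorn's lemma, $J'$ contains a minimal nonempty compact $\sigma$-stable subset $K$. The point $\lambda=\min K$ is isolated in $K$. By minimality, $\{\sigma^n(\lambda):n\ge1\}$ is dense in $K$. Hence $\sigma^d(\lambda)=\lambda$ for some $d\ge1$, and $a=(p^d-1)\lambda$ is an integer.

Put $\phi(m)=\kappa^d(f^am)$. By Corollary 2(b),
$$\phi^n(M)=\kappa^{dn}\big(f^{\lambda(p^{dn}-1)}M\big)=\tau(\lambda-\lambda p^{-dn}).$$
This chain stabilizes, so $\tau$ is constant on some interval $[\lambda-\varepsilon,\lambda)$. That contradicts $\lambda\in J'$. Hence $J$ is finite.

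Finally, each $\lambda\in J$ satisfies $\sigma^m(\lambda)=\sigma^n(\lambda)$ for some $m\ne n$. Then $(p^m-p^n)\lambda\in\mathbb Z$, so $\lambda$ is rational. ∎
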